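# Sobolev orthogonal polynomials for homogeneous operators of arbitrary order on balls and ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Atkinson, Xu found an orthogonal basis for the inner product $\int_B\Delta[\rho f]\,\Delta[\rho g]\,dx$ on the unit ball, where $\rho=1-|x|^2$. We construct an orthogonal basis, with exact norms, for $\int_B A[\rho_+^sf]\,A[\rho_+^sg]\,\rho^\mu dx$. Here $A$ is any Fourier multiplier with an even nonnegative symbol that is homogeneous of real order $2s$. No rotational symmetry is assumed. In particular, we obtain a closed form for all powers of the Laplacian and all weights $\rho^\mu$, and we answer Atkinson's question on every ellipsoid. Conversely, we prove that for every $s>0$ the degree-preserving property of $(-\Delta)^s$ behind these constructions holds only on ellipsoids.

## 1. Previous results

Let $B\subset\mathbb R^d$ be the open unit ball and $S$ its boundary. Put $h=d/2$ and $\rho=1-|x|^2$. We write $\Pi_n$ for the real polynomials of degree at most $n$, $\mathcal P_n$ for the homogeneous ones of degree $n$, and $\mathcal H_n\subset\mathcal P_n$ for the harmonic ones.

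For $\gamma>-1$, let $V_n^\gamma$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$ with respect to $\rho^\gamma dx$ on $B$. Spaces of negative degree are zero.

Xu [1] proved that the polynomials
$$
Y\quad(Y\in\mathcal H_n),\qquad \rho\,P_{j-1}^{(2,\,n-2j+h-1)}(2|x|^2-1)\,Y\quad(Y\in\mathcal H_{n-2j},\ j\ge1)\tag{1}
$$
form an orthogonal basis for $\int_B\Delta[\rho f]\Delta[\rho g]\,dx$, when $Y$ runs over orthonormal bases. The orthogonal space of degree $n$ is therefore $\mathcal H_n\oplus\rho V_{n-2}^2$.

The strongest later results known to me are the following.

* **Integer order.** Li and Xu [2] found orthogonal bases of every integer order for unweighted Sobolev inner products with boundary terms in $\Delta^kf|_S$. For $\int_B\Delta^m[\rho^mf]\Delta^m[\rho^mg]\,dx$, their results supply the basis elements divisible by $\rho^m$.
* **Weights and potentials.** Weighted Sobolev inner products of low order were treated by Pérez, Piñar and Xu [3] and by Figueroa [4]. Piñar [5] added a radial potential to the Dirichlet form and obtained a recursively defined basis.
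* **Fractional order.** Dyda, Kuznetsov and Kwaśnicki [6] diagonalized $f\mapsto(-\Delta)^s[\rho_+^sf]$ in $L^2(\rho^s)$. This settles the case $A=(-\Delta)^s$ with the single weight $\mu=s$.

All of these works concern rotation-invariant forms.

That certain potential operators on ellipsoids map weighted polynomials to polynomials is a classical principle, due to Ferrers, Dyson, Galin and Willis. Recent formulas for fractional Laplacians and anisotropic Riesz potentials of powers of $\rho$ are in [7, 8]. The Fourier computation in Lemma 6 follows this tradition. The use of ridge Gegenbauer polynomials on the ball goes back to Logan and Shepp [9] and Petrushev [10].

The new results are the bases and their structure (Theorem 1(b)–(d), Corollary 2 and Theorem 3) and the converse (Theorem 4).

## 2. Results

Fix $d\ge1$ and real numbers $s,\mu>-\min(1,h)$. Let $\sigma$ be the normalized surface measure on $S$, and let $|S|=2\pi^h/\Gamma(h)$. Fix an even function $a\in L^1(S)$ with $a\ge0$ and $a\not\equiv0$.

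For compactly supported $u\in L^1(\mathbb R^d)$, define the tempered distribution $Au$ by
$$
\widehat{Au}(\xi)=a(\xi/|\xi|)\,|\xi|^{2s}\,\hat u(\xi),\qquad \hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx .
$$
Up to sign, this class contains all powers $(-\Delta)^s$, all real homogeneous elliptic operators of even order with constant coefficients, and all generators of symmetric stable processes. For polynomials $f,g$ put
$$
Lf=A[\rho_+^sf]\big|_B,\qquad \langle f,g\rangle=\int_B Lf\,Lg\,\rho^\mu dx. \tag{2}
$$
Xu's case is $a=1$, $s=1$, $\mu=0$.

**Polynomials on the sphere.** Write $(\phi,\psi)=\int_S\phi\psi\,d\sigma$ and $(\phi,\psi)_a=(a\phi,\psi)$. The latter is an inner product on each $\mathcal P_\ell$. Let $\mathcal H_\ell(a)$ be the $(\cdot,\cdot)_a$-orthogonal complement of $|x|^2\mathcal P_{\ell-2}$ in $\mathcal P_\ell$, and let $\mathcal Z_\ell$ be an orthonormal basis of it. Then $\mathcal H_\ell(1)=\mathcal H_\ell$, and there is an orthogonal decomposition
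$$
\mathcal P_n=\bigoplus_{0\le j\le n/2}|x|^{2j}\,\mathcal H_{n-2j}(a). \tag{3}
$$

**The basis.** For a homogeneous polynomial $\phi$ and $\gamma>-1$, put
$$
R^\gamma\phi=\sum_{k\ge0}\frac{(-\rho/4)^k\,\Delta^k\phi}{k!\,\Gamma(\gamma+k+1)} .
$$
For $Z\in\mathcal H_\ell(a)$ and $j\ge0$, define
$$
U_{j,Z}=\sum_{i=0}^j b_i\,\rho^i\,R^{s+i}Z,\qquad
b_i=(-1)^i\binom{j+\mu-s}{j-i}\frac{\Gamma(j+\ell+h+\mu+i)}{\Gamma(j+\ell+h+s)} . \tag{4}
$$
The coefficients $b_i$ do not depend on $a$. For $\psi\in L^1(S)$, define
$$
Q_{n,\psi}=\sum_{0\le j\le n/2}\ \sum_{Z\in\mathcal Z_{n-2j}}(\psi,Z)\,U_{j,Z}\ \in\Pi_n. \tag{5}
$$

**Theorem 1.**

**(a)** The operator $L$ maps each $\Pi_n$ bijectively onto itself, so (2) is an inner product. Denote by $\mathcal V_n$ the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$ for it.

**(b)** The polynomials $U_{j,Z}$, with $0\le j\le n/2$ and $Z\in\mathcal Z_{n-2j}$, form a basis of $\mathcal V_n$.

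**(c)** Let $Y$ run over $(\cdot,\cdot)$-orthonormal bases of $\mathcal H_{n-2j}$, $0\le j\le n/2$. Then the $Q_{n,Y}$ form a mutually orthogonal basis of $\mathcal V_n$, and
$$
\langle Q_{n,Y},Q_{n,Y}\rangle=\frac{16^s\,|S|}{2n+2\mu+d}\cdot\frac{\Gamma(j+\mu+1)\,\Gamma(n-j+h+\mu)}{j!\,\Gamma(n-j+h)} . \tag{6}
$$

**(d)** If $\nu=s-\mu$ is a positive integer, then for every $a$ there is a direct sum decomposition
$$
\mathcal V_n=\rho^\nu V_{n-2\nu}^{s+\nu}\ \oplus\ \operatorname{span}\{U_{j,Z}: j<\nu,\ Z\in\mathcal Z_{n-2j}\}.
$$
For $\nu=1$, the restriction of $\mathcal V_n$ to $S$ is exactly $\mathcal H_n(a)|_S$. If $s-\mu$ is not a positive integer, no nonzero element of $\mathcal V_n$ vanishes on $S$.

Part (d) determines exactly when a decomposition of Xu's type exists, and shows that its main summand is independent of the operator.

For general $a$, the construction takes as input the ordinary orthogonal polynomials $\mathcal H_\ell(a)$ on the sphere. The case $\nu=1$ shows that this input cannot be avoided, since $\mathcal V_n$ determines $\mathcal H_n(a)$. In the next two results only classical functions appear.

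**Corollary 2 (all powers of the Laplacian, all weights).** Let $A=(-\Delta)^s$. For $Y\in\mathcal H_{n-2j}$, the orthogonal basis of Theorem 1(c) is
$$
Q_{n,Y}=Y\sum_{i=0}^j(-1)^i\binom{j+\mu-s}{j-i}\frac{\Gamma(n-j+h+\mu+i)}{\Gamma(n-j+h+s)\,\Gamma(s+i+1)}\,\rho^i .
$$
Unless $s-\mu\in\{1,\dots,j\}$, this is a nonzero multiple of
$$
Y\cdot{}_3F_2(-j,\ n-j+h+\mu,\ 1;\ \mu-s+1,\ s+1;\ \rho),
$$
where the series stops at $\rho^j$.

Now let $E=MB$ with $M=\operatorname{diag}(\alpha_1,\dots,\alpha_d)$ and $\alpha_i>0$, and put $\rho_E(y)=\rho(M^{-1}y)$. The substitution $y=Mx$ turns
$$
\int_E(-\Delta)^s[(\rho_E)_+^sf]\;(-\Delta)^s[(\rho_E)_+^sg]\;\rho_E^\mu\,dy \tag{7}
$$
into $\det M$ times (2), with $a(\omega)=|M^{-1}\omega|^{2s}$. So Theorem 1 applies to (7) on every ellipsoid.

For $s=1$ we can eliminate the spaces $\mathcal H_\ell(a)$. Suppose $d\ge2$ and the $\alpha_i$ are distinct. The classical sphero-conal harmonics of degree $m$ form an orthogonal basis $\mathcal G_m$ of $\mathcal H_m$ [11, §4]. They have the form
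$$
G(x)=x^\epsilon\prod_k\sum_{i=1}^d\frac{x_i^2}{\theta_k-\alpha_i^2},\qquad \epsilon\in\{0,1\}^d .
$$
The $\theta_k$ are the zeros of a Lamé polynomial, and lie between $\min\alpha_i^2$ and $\max\alpha_i^2$. Put $\tau_G=\alpha^\epsilon\prod_k\theta_k>0$.

For all $s$ and $\mu$, we also put
$$
c_{n,k}=(n-2k+s+h)\,\frac{(\mu-s)_k\,\Gamma(n-k+\mu+h)}{k!\,\Gamma(n-k+s+h+1)} .
$$

**Theorem 3 (Atkinson's question on ellipsoids).** Let $s=1$.

**(a)** Let $d\ge2$ and let the $\alpha_i$ be distinct. For $Y\in\mathcal H_\ell$ and $m=\ell,\ell+2,\dots$, put $f_m=|x|^{m+2-\ell}Y$ and
$$
\phi_m=\frac1{|M^{-1}x|^2}\Big(f_m-\sum_{G\in\mathcal G_{m+2}}\frac{(f_m\circ M,G)}{\tau_G\,(G,G)}\,G\Big).
$$
Then $\phi_m\in\mathcal P_m$, and for $n=\ell+2j$,
$$
Q_{n,Y}=\sum_{k=0}^jc_{n,k}R^1\phi_{n-2k}.
$$
With $Y$ as in Theorem 1(c), the polynomials $Q_{n,Y}(M^{-1}y)$ form an orthogonal basis for (7). For $\mu=0$ the sum is $(R^1\phi_n-R^1\phi_{n-2})/(n+h)$, where $\phi_{\ell-2}=0$. If some semi-axes coincide, the basis is the limit of these expressions.

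**(b)** Let $d=2$ and $\mu=0$. Put $p=(\alpha_1+\alpha_2)/2$, $q=(\alpha_1-\alpha_2)/2$ and $z=y_1+iy_2$. Define $F_0=2$, $F_1=z$ and $F_{m+1}=zF_m-pqF_{m-1}$. Let $W_{0,\theta}=0$, and for $m\ge1$ let
$$
W_{m,\theta}=\frac1m\Big[T_m\Big(\frac{y_1\cos\theta}{\alpha_1}+\frac{y_2\sin\theta}{\alpha_2}\Big)-\frac{\cos m\theta}{p^m+q^m}\operatorname{Re}F_m-\frac{\sin m\theta}{p^m-q^m}\operatorname{Im}F_m\Big],
$$
where $T_m$ is the Chebyshev polynomial. Then the polynomials
$$
(W_{n+2,\theta}-W_{n,\theta})/\rho_E,\qquad \theta=\frac{k\pi}{n+1},\quad 0\le k\le n,
$$
form an orthogonal basis of degree $n$ for (7).

Both Xu's construction and ours depend on the fact that $L$ preserves degrees. The last theorem shows that, for powers of the Laplacian, no other domain or boundary factor has this property. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^d)$.

**Theorem 4 (converse).** Let $d\ge2$ and $s>0$. Let $\Omega$ be a nonempty bounded connected open set equal to the interior of its closure. Let $w\in\widetilde H^s(\Omega)$ be real, with support $\overline\Omega$. The following are equivalent.

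1. For all $k$ and all $f\in\Pi_k$, the distribution $(-\Delta)^s(wf)$ agrees in $\Omega$ with an element of $\Pi_k$.
2. The same holds for $k\le3$.
3. $\Omega$ is an ellipsoid, and $w$ is a constant multiple of $(\rho_\Omega)_+^s$, where $\rho_\Omega$ is its defining quadratic, positive inside.

No smoothness of $\partial\Omega$ and no sign condition on $w$ is assumed. For $s=1$ the theorem is elementary, because $2\partial_iw=\Delta(x_iw)-x_i\Delta w$. Its substance is the nonlocal case.

## 3. Three lemmas

Put $e_\gamma=\rho_+^\gamma/\Gamma(\gamma+1)$ and $D=-\frac12\nabla$. For $\gamma>0$ we have $D_ie_\gamma=x_ie_{\gamma-1}$ as distributions on $\mathbb R^d$.

For $\phi\in\mathcal P_n$, Hobson's formula [11, §5] states that
$$
\phi(\nabla)[F(|x|^2)]=\sum_k \frac{2^{n-2k}}{k!}F^{(n-k)}(|x|^2)\,\Delta^k\phi .
$$
It gives the Rodrigues formula
$$
\phi(D)\,e_{n+\gamma}=\rho_+^\gamma\,R^\gamma\phi\qquad(\gamma>-1). \tag{8}
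$$
This holds in distributions, since only positive powers of $\rho_+$ are differentiated.

Integration by parts in (8) shows that $R^\gamma\phi\in V_n^\gamma$. Moreover $R^\gamma\phi=\phi/\Gamma(\gamma+1)$ on $S$. Hence $R^\gamma:\mathcal P_n\to V_n^\gamma$ is injective, and it is an isomorphism because the dimensions agree.

For $\gamma>-\min(1,h)$ and $\psi\in L^1(S)$, put
$$
g_n^\gamma(t)=\frac{\Gamma(\gamma+h)}{\Gamma(h)}C_n^{\gamma+h}(t)=\sum_{k}\frac{(-1)^k\Gamma(n-k+\gamma+h)}{\Gamma(h)\,k!\,(n-2k)!}(2t)^{n-2k},
$$
$$
I_n^\gamma\psi(x)=\int_S\psi(\omega)\,g_n^\gamma(x\cdot\omega)\,d\sigma(\omega).
$$
Here $C_n^\lambda$ is the Gegenbauer polynomial. Gegenbauer's connection formula [12, (18.18.16)] reads
$$
g_n^\mu=\sum_{0\le k\le n/2}c_{n,k}\,g_{n-2k}^s . \tag{9}
$$

The first lemma is standard. We prove it to fix the constants.

**Lemma 5.** The polynomial $I_n^\gamma\psi$ depends only on the functional $(\psi,\cdot)$ on $\mathcal P_n$. For $Y\in\mathcal H_\ell$ and $n=\ell+2j$,
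$$
I_n^\gamma Y=\frac{\Gamma(n-j+h+\gamma)}{\Gamma(n-j+h)}\,P_j^{(\gamma,\,\ell+h-1)}(2|x|^2-1)\,Y. \tag{10}
$$
Consequently $I_n^\gamma$ maps $L^1(S)$ onto $V_n^\gamma$, and $I_n^\gamma\psi=0$ if and only if $(\psi,\cdot)$ vanishes on $\mathcal P_n$.

*Proof.* The function $\omega\mapsto g_n^\gamma(x\cdot\omega)$ lies in $\mathcal P_n|_S$, which proves the first claim. The Funk–Hecke formula gives
$$
\int_SY(\omega)e^{2x\cdot\omega}d\sigma(\omega)=\Gamma(h)\,Y(x)\sum_{i\ge0}\frac{|x|^{2i}}{i!\,\Gamma(\ell+h+i)} .
$$
Taking homogeneous parts and substituting into $g_n^\gamma$, we get
$$
I_n^\gamma Y=Y\sum_{i=0}^j\frac{(-1)^{j-i}\,\Gamma(\ell+j+i+\gamma+h)}{i!\,(j-i)!\,\Gamma(\ell+h+i)}|x|^{2i}.
$$
This is (10), by the hypergeometric series for Jacobi polynomials. The polynomials in (10) are nonzero multiples of the standard orthogonal basis of $V_n^\gamma$. Since $\mathcal P_n|_S=\bigoplus_j\mathcal H_{n-2j}|_S$, the remaining claims follow. ∎

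**Lemma 6.** For $\phi\in\mathcal P_n$ we have $LR^s\phi=4^sI_n^s(a\phi)$.

*Proof.* For $0<\lambda<\frac12$ and $|t|<1$, the Weber–Schafheitlin integrals [13, 6.699(1),(2)] give
$$
\int_0^\infty r^{\lambda-1}J_{2k+\lambda}(r)\cos rt\,dr=2^{\lambda-1}\frac{\Gamma(k+\lambda)}{k!}\,{}_2F_1(-k,k+\lambda;\tfrac12;t^2),
$$
$$
\int_0^\infty r^{\lambda-1}J_{2k+1+\lambda}(r)\sin rt\,dr=2^{\lambda}\frac{\Gamma(k+\lambda+1)}{k!}\,t\,{}_2F_1(-k,k+\lambda+1;\tfrac32;t^2).
$$
Both integrals converge absolutely. The right sides equal $(-1)^k2^{\lambda-1}\Gamma(\lambda)C_n^\lambda(t)$, with $n=2k$ and $n=2k+1$ respectively.

Fix $\chi\in C_c^\infty(B)$ and $\omega\in S$. Fubini's theorem yields
$$
\int_0^\infty r^{\lambda-1}J_{n+\lambda}(r)\int\chi(x)\cos\!\big(r\,x\cdot\omega-\tfrac{n\pi}2\big)\,dx\,dr
=2^{\lambda-1}\Gamma(\lambda)\int\chi(x)\,C_n^\lambda(x\cdot\omega)\,dx. \tag{11}
$$
The inner integral on the left decreases rapidly in $r$. Poisson's integral gives $|J_{n+\lambda}(r)|\le Cr^{n+\operatorname{Re}\lambda}$, locally uniformly for $\operatorname{Re}\lambda>0$. So both sides of (11) are holomorphic in that half-plane, and (11) holds for $\lambda=s+h$. We fix this value.

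Let $u=\rho_+^sR^s\phi$. From (8) and $\hat e_\gamma(\xi)=\pi^h(2/|\xi|)^{\gamma+h}J_{\gamma+h}(|\xi|)$, we get
$$
\hat u(r\omega)=(-i)^n\pi^h(2/r)^\lambda J_{n+\lambda}(r)\,\phi(\omega).
$$
In polar coordinates, the value of the distribution $Au$ at $\chi$ is therefore
$$
\frac{2^{1-d+\lambda}}{\Gamma(h)}\int_Sa(\omega)\phi(\omega)\int_0^\infty r^{\lambda-1}J_{n+\lambda}(r)\Big(\int\chi(x)e^{i(r\,x\cdot\omega-n\pi/2)}dx\Big)dr\,d\sigma(\omega).
$$
The integral in $(r,\omega)$ converges absolutely. Since $a\phi$ has parity $(-1)^n$, averaging over $\pm\omega$ replaces the exponential by its real part. Now apply (11) and use $2^{1-d+\lambda}2^{\lambda-1}=4^s$. ∎

**Lemma 7.** For $\gamma>-1$ and integers $p\ge0$,
$$
(\Delta/4)^pe_{\gamma+2p}=\sum_{i=0}^p(-1)^i\binom pi(\gamma+p+h)_i\,e_{\gamma+i}. \tag{12}
$$
For $n=\ell+2j$ and $b_i$ as in (4),
$$
\sum_{k=0}^jc_{n,k}\,(\Delta/4)^{j-k}e_{n-2k+s}=\sum_{i=0}^jb_i\,e_{\ell+s+i}. \tag{13}
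$$

*Proof.* Direct differentiation gives $(\Delta/4)e_{\gamma+2}=e_\gamma-(\gamma+1+h)e_{\gamma+1}$. Apply $\Delta/4$ to (12) with $\gamma+2$ in place of $\gamma$, and put $y=\gamma+2+p+h$. The coefficient of $(-1)^ie_{\gamma+i}$ is
$$
\binom pi(y)_i+\binom p{i-1}(y)_{i-1}(y-p+i-2)=\binom{p+1}i(y-1)_i .
$$
This proves (12) by induction on $p$.

For (13), put $N=n+s+h$, $\delta=\mu-s$ and $m=j-i$. By (12), the coefficient of $(-1)^ie_{\ell+s+i}$ on the left is
$$
\Sigma=\sum_{k=0}^mc_{n,k}\binom{j-k}i(N-j-k)_i .
$$
The three factors can be written as
$$
c_{n,k}=\frac{\Gamma(N+\delta)}{\Gamma(N)}\,\frac{N-2k}N\,\frac{(-N)_k(\delta)_k}{k!\,(1-N-\delta)_k},
$$
$$
\binom{j-k}i=\binom ji\frac{(-m)_k}{(-j)_k},\qquad (N-j-k)_i=(N-j)_i\frac{(1-N+j)_k}{(1-N+m)_k}.
$$
Dougall's terminating ${}_5F_4$ sum [12, (16.4.9)] is the rational identity
$$
\sum_{k=0}^m\frac{x+2k}{x}\frac{(x)_k(y)_k(z)_k(-m)_k}{k!\,(1+x-y)_k(1+x-z)_k(1+x+m)_k}=\frac{(1+x)_m(1+x-y-z)_m}{(1+x-y)_m(1+x-z)_m}.
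$$
Take $x=-N$, $y=\delta$ and $z=1-N+j$. No denominator vanishes, because $m\le j$ and both $N$ and $N+\delta$ exceed $2j$. We obtain
$$
\Sigma=\frac{\Gamma(N+\delta)}{\Gamma(N)}\binom ji(N-j)_i\frac{(1-N)_m(-j-\delta)_m}{(1-N-\delta)_m(-j)_m}
=\binom{j+\delta}m\frac{\Gamma(N+\delta-m)}{\Gamma(N-j)} .
$$
This equals $(-1)^ib_i$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Part (a).** By Lemmas 5 and 6, $L$ maps $V_n^s=R^s\mathcal P_n$ into itself. If $LR^s\phi=0$, then $(a\phi,\phi)=0$ by Lemma 5, so $\phi=0$. Thus $L$ is bijective on each $V_n^s$, and hence on each $\Pi_n$. It follows that
$$
\mathcal V_n=L^{-1}V_n^\mu. \tag{14}
$$

**The main identity.** For $\psi\in L^1(S)$, let $K_m\psi\in\mathcal P_m$ be the unique polynomial satisfying
$$
(K_m\psi,\phi)_a=(\psi,\phi)\qquad\text{for all }\phi\in\mathcal P_m. \tag{15}
$$
By (3),
$$
K_m\psi=\sum_{0\le p\le m/2}|x|^{2p}\sum_{Z\in\mathcal Z_{m-2p}}(\psi,Z)\,Z .
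$$
Note that $|D|^2=\Delta/4$. Using (8), then (13), then (8) again, we find
$$
\begin{aligned}
\rho_+^s\sum_kc_{n,k}R^sK_{n-2k}\psi
&=\sum_j\sum_{Z\in\mathcal Z_{n-2j}}(\psi,Z)\,Z(D)\sum_{k=0}^jc_{n,k}(\Delta/4)^{j-k}e_{n-2k+s}\\
&=\sum_j\sum_{Z\in\mathcal Z_{n-2j}}(\psi,Z)\,\rho_+^s\,U_{j,Z}.
\end{aligned}
$$
In other words,
$$
Q_{n,\psi}=\sum_{0\le k\le n/2}c_{n,k}\,R^sK_{n-2k}\psi. \tag{16}
$$
By Lemma 6, (15) and Lemma 5,
$$
LR^sK_m\psi=4^sI_m^s(aK_m\psi)=4^sI_m^s\psi .
$$
Applying $L$ to (16) and using (9) gives
$$
LQ_{n,\psi}=4^sI_n^\mu\psi. \tag{17}
$$
By (14) and Lemma 5, the polynomials $Q_{n,\psi}$ with $\psi\in L^1(S)$ make up exactly $\mathcal V_n$.

**Part (b).** For $Z\in\mathcal Z_{n-2j}$, formulas (3) and (5) give $Q_{n,aZ}=U_{j,Z}$, so $U_{j,Z}\in\mathcal V_n$. By (5), these polynomials span $\mathcal V_n$. Their number is $\dim\mathcal P_n=\dim\mathcal V_n$, so they form a basis.

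**Part (c).** By (17) and (10), the polynomials $LQ_{n,Y}$ are nonzero multiples of the standard orthogonal basis of $V_n^\mu$. This proves orthogonality. With $\beta=n-2j+h-1$, the Jacobi norm formula gives
$$
\int_B\big[P_j^{(\mu,\beta)}(2|x|^2-1)\,Y\big]^2\rho^\mu dx=\frac{|S|}{2n+2\mu+d}\cdot\frac{\Gamma(j+\mu+1)\,\Gamma(n-j+h)}{j!\,\Gamma(n-j+h+\mu)}.
$$
Multiplying by $16^s$ and by the square of the constant in (10) gives (6).

**Part (d).** Let $\nu=s-\mu$ be a positive integer, and let $j=\nu+p$ with $p\ge0$. Then $b_i=0$ for $i<\nu$, and
$$
b_{\nu+i}=(-1)^{\nu+i}\binom pi(j+\ell+h+s)_i .
$$
By (12) with $\gamma=\ell+s+\nu$,
$$
\sum_ib_i\,e_{\ell+s+i}=(-1)^\nu(\Delta/4)^pe_{\ell+2p+s+\nu}.
$$
Applying $Z(D)$ and (8), we get
$$
U_{j,Z}=(-\rho)^\nu R^{s+\nu}\big(|x|^{2p}Z\big).
$$
By (3), these polynomials span $\rho^\nu R^{s+\nu}\mathcal P_{n-2\nu}=\rho^\nu V_{n-2\nu}^{s+\nu}$. Together with (b), this proves the decomposition.

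For all $s$ and $\mu$, formula (4) shows that $U_{j,Z}=b_0Z/\Gamma(s+1)$ on $S$. Moreover $b_0=0$ if and only if $s-\mu\in\{1,\dots,j\}$. The two statements about restriction to $S$ now follow from (b) and (3). ∎

**Proof of Corollary 2.** For $a=1$, formula (5) gives $Q_{n,Y}=U_{j,Y}$. Since $Y$ is harmonic, $R^\gamma Y=Y/\Gamma(\gamma+1)$, and (4) becomes the stated sum. The hypergeometric form follows from
$$
(-1)^i\binom{j+\delta}{j-i}=\frac{(\delta+1)_j}{j!}\,\frac{(-j)_i}{(\delta+1)_i},\qquad \delta=\mu-s. \qquad\blacksquare
$$

**Recovering Xu's theorem.** Take $s=1$ and $\mu=0$ in Corollary 2. For $j=0$ we get $Y/(n+h)$. For $j\ge1$ we get
$$
-\frac\rho2\,{}_2F_1(1-j,\,n-j+h+1;\,3;\,\rho)\,Y=-\frac{\rho\,P_{j-1}^{(2,\,n-2j+h-1)}(2|x|^2-1)\,Y}{j(j+1)} .
$$
These are the polynomials (1), up to constants. In the normalization of [1], formula (6) gives the polynomials (1) the squared norms $(2n+d)/d$ and $2j^2(j+1)^2/(d(n+h))$. The arXiv version of [1] prints the second with $8$ in place of $2$, which corresponds to a factor $2\rho$ in place of $\rho$ in (1).

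## 5. Proof of Theorem 3

**Part (a).** Here $a(\omega)=|M^{-1}\omega|^2$. We use the identity behind Niven's formula (see [11, §6]):
$$
\sum_i\frac{\alpha_i^2x_i^2}{\theta-\alpha_i^2}=\theta\sum_i\frac{x_i^2}{\theta-\alpha_i^2}-|x|^2 .
$$
It shows that $G\circ M-\tau_GG\in|x|^2\mathcal P_m$ for every $G\in\mathcal G_{m+2}$.

Write the bracket in the definition of $\phi_m$ as $f_m-H$, where $H\in\mathcal H_{m+2}$. By the choice of coefficients, $(f_m-H)\circ M$ is orthogonal to $\mathcal H_{m+2}$. It is therefore divisible by $|x|^2$. Hence $f_m-H$ is divisible by $|M^{-1}x|^2$, and $\phi_m\in\mathcal P_m$.

On $S$ we have $a\phi_m=Y-H$, and $H$ is orthogonal to $\mathcal P_m$. So $\phi_m=K_mY$ by (15). Also $K_mY=0$ for $m<\ell$. The formula for $Q_{n,Y}$ is now (16), and orthogonality follows from Theorem 1(c).

For $\mu=0$ we have $c_{n,0}=-c_{n,1}=1/(n+h)$ and $c_{n,k}=0$ for $k\ge2$. Finally, the solution of (15) depends continuously on $M$, which covers coinciding semi-axes.

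**Part (b).** Parametrize $\partial E$ by $y=(\alpha_1\cos\varphi,\alpha_2\sin\varphi)$. There $z=pe^{i\varphi}+qe^{-i\varphi}$, so $F_m=p^me^{im\varphi}+q^me^{-im\varphi}$. The Chebyshev term equals $\cos m(\varphi-\theta)$. Thus $W_{m,\theta}$ vanishes on $\partial E$, and is divisible by $\rho_E$.

Let $t$ be the argument of $T_m$. The functions $\operatorname{Re}F_m$ and $\operatorname{Im}F_m$ are harmonic. We also have $T_m'=mC_{m-1}^1$ and $C_{n+1}^1-C_{n-1}^1=2T_{n+1}$, where $C^1_{-1}=0$. Therefore
$$
\Delta(W_{n+2,\theta}-W_{n,\theta})=2(n+1)\Big(\frac{\cos^2\theta}{\alpha_1^2}+\frac{\sin^2\theta}{\alpha_2^2}\Big)C_n^1(t).
$$
By [9], the polynomials $C_n^1(x_1\cos\theta+x_2\sin\theta)$, with $\theta=k\pi/(n+1)$ and $0\le k\le n$, form an orthogonal basis of $V_n^0$ on the disk. The substitution $y=Mx$ and (14) finish the proof. ∎

## 6. Proof of Theorem 4

The implication 3⇒1 follows from Theorem 1(a) by an affine change of variables, and 1⇒2 is trivial.

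Assume 2. We use a dimension count to produce first-order differential equations for $w$, and then solve them.

**Step 1: lowering the order.** Let $\Lambda$ be the multiplier $|\xi|^{2s-2}$. This function is locally integrable, since $d\ge2$ and $s>0$. So $\Lambda$ acts on compactly supported distributions $v$. Taking Fourier transforms shows that
$$
(-\Delta)^s(x_iv)-x_i(-\Delta)^sv=-2s\,\partial_i\Lambda v .
$$
Let $f\in\Pi_k$ with $k\le2$. By hypothesis, $\partial_i\Lambda(wf)|_\Omega\in\Pi_{k+1}$ for every $i$. Since $\Omega$ is connected, $\Lambda(wf)|_\Omega\in\Pi_{k+2}$.

Now let $k\in\{1,2\}$, let $X\in(\Pi_k)^d$ be a vector field, and let $c\in\Pi_{k-1}$. We have
$$
X\cdot\nabla w+cw=\operatorname{div}(Xw)+(c-\operatorname{div}X)w .
$$
So there is a well-defined linear map
$$
\Phi_k:(\Pi_k)^d\times\Pi_{k-1}\to\Pi_{k+1},\qquad \Phi_k(X,c)=\Lambda(X\cdot\nabla w+cw)\big|_\Omega .
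$$

**Step 2: if $\Phi_k(X,c)=0$, then $v:=X\cdot\nabla w+cw$ vanishes on $\mathbb R^d$.** Choose $w_m\in C_c^\infty(\Omega)$ with $w_m\to w$ in $H^s$, and put $v_m=X\cdot\nabla w_m+cw_m$. Then $v_m\in C_c^\infty(\Omega)$ and $v_m\to v$ in $H^{s-1}$. The supports lie in a fixed compact set, so also $\hat v_m\to\hat v$ uniformly on $|\xi|\le1$. Since $\Lambda v=0$ in $\Omega$,
$$
0=\int|\xi|^{2s-2}\,\hat v\,\overline{\hat v_m}\,d\xi\ \longrightarrow\ \int|\xi|^{2s-2}|\hat v|^2d\xi .
$$
Hence $v=0$.

**Step 3: $w$ is radial in suitable affine coordinates.** Counting dimensions gives
$$
\dim\ker\Phi_1\ge d(d+1)+1-\binom{d+2}2=\frac{d(d-1)}2 . \tag{18}
$$
Choose affine coordinates $y$ in which the probability measure proportional to $w^2dx$ has mean zero and identity covariance. This is possible because the measure is absolutely continuous and compactly supported.

Let $(X,c)\in\ker\Phi_1$. The flow $\varphi_t$ of $X$ consists of affine maps, and Step 2 gives $w\circ\varphi_t=e^{-ct}w$. Affine maps have constant Jacobian, so $\varphi_t$ carries the measure to a multiple of itself. The multiple is $1$, because total mass is preserved.

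Thus $\varphi_t$ preserves the mean and the covariance, so it is an orthogonal linear map in the coordinates $y$. Comparing $L^2$ norms then gives $c=0$.

Therefore $\ker\Phi_1\subset\mathfrak{so}(d)\times\{0\}$ in these coordinates. By (18), equality holds. So $w$ is invariant under $SO(d)$, and $w=W(|y|^2)$ for some $W\in L^2_{\rm loc}(0,\infty)$.

**Step 4: the radial profile.** Express vector fields in the coordinates $y$; this does not change their degrees. On $y\ne0$,
$$
X\cdot\nabla w+cw=P(y)\,W'(|y|^2)+c(y)\,W(|y|^2),\qquad P=2X\cdot y .
$$
As $X$ ranges over $(\Pi_2)^d$, the polynomial $P$ ranges over all elements of $\Pi_3$ that vanish at $0$. So on the domain of $\Phi_2$, the map $(X,c)\mapsto(P,c)$ has rank
$$
(\dim\Pi_3-1)+(d+1)>\dim\Pi_3\ge\operatorname{rank}\Phi_2 .
$$
Hence some element of $\ker\Phi_2$ has $(P,c)\ne(0,0)$. For this element, Step 2 gives $PW'+cW=0$ on $y\neq 0$.

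Choose a homogeneous harmonic polynomial $Y$ along which $P$ or $c$ has a nonzero component. Since $\deg P\le3$ and $\deg c\le1$, these components have the form $(\kappa_0+\kappa_1|y|^2)Y$ and $\kappa_2Y$. Testing against $Y(y)\chi(|y|^2)$, with $\chi\in C_c^\infty(0,\infty)$, gives
$$
(\kappa_0+\kappa_1t)W'+\kappa_2W=0\quad\text{in }\mathcal D'(0,\infty),\qquad(\kappa_0,\kappa_1,\kappa_2)\ne0 .
$$
Since $W\ne0$, we have $(\kappa_0,\kappa_1)\ne0$.

Let $t_0>0$ be the largest point of the support of $W$. Suppose $\kappa_0+\kappa_1t_0\ne0$. Then the equation is regular near $t_0$. As $W$ vanishes to the right of $t_0$, it vanishes near $t_0$, a contradiction.

So $\kappa_0+\kappa_1t=\kappa_1(t-t_0)$ with $\kappa_1\ne0$. Solving the equation gives $W=C(t_0-t)^{-\kappa_2/\kappa_1}$ on $(0,t_0)$, with $C\ne0$. Thus $\overline\Omega=\operatorname{supp}w=\{|y|^2\le t_0\}$, and $\Omega$ is an ellipsoid.

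**Step 5: the exponent.** Let $w_0=(\rho_\Omega)_+^s$. Its Fourier transform is $O(|\xi|^{-s-h-1/2})$, so $w_0\in H^s$. Dilating towards the centre and mollifying shows that $w_0\in\widetilde H^s(\Omega)$.

By Theorem 1(a), $(-\Delta)^sw_0$ is a nonzero constant in $\Omega$. By hypothesis, $(-\Delta)^sw$ is also constant there. So for some $C'$, the function $v=w-C'w_0\in\widetilde H^s(\Omega)$ satisfies $(-\Delta)^sv=0$ in $\Omega$. Testing against approximants of $v$, as in Step 2, gives $\int|\xi|^{2s}|\hat v|^2d\xi=0$. Hence $w=C'w_0$. ∎

## References

1. Y. Xu, A family of Sobolev orthogonal polynomials on the unit ball, *J. Approx. Theory* 138 (2006); arXiv:math/0507580.
2. H. Li and Y. Xu, Spectral approximation on the unit ball, *SIAM J. Numer. Anal.* 52 (2014); arXiv:1310.2283.
3. T. E. Pérez, M. A. Piñar and Y. Xu, Weighted Sobolev orthogonal polynomials on the unit ball, *J. Approx. Theory* 171 (2013); arXiv:1211.2489.
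4. L. E. Figueroa, Weighted Sobolev orthogonal polynomials and approximation in the ball, arXiv:2308.05469.
5. M. A. Piñar, A fully diagonalized spectral method on the unit ball, arXiv:2601.15911.
6. B. Dyda, A. Kuznetsov and M. Kwaśnicki, Fractional Laplace operator and Meijer G-function, *Constr. Approx.* 45 (2017); arXiv:1509.08529.
7. N. Abatangelo, S. Jarohs and A. Saldaña, Fractional Laplacians on ellipsoids, arXiv:2005.09514.
8. M. G. Mora, L. Rondi, L. Scardia and E. G. Tolotti, Nonlocal anisotropic Riesz interactions with a physical confinement, arXiv:2507.07710.
9. B. F. Logan and L. A. Shepp, Optimal reconstruction of a function from its projections, *Duke Math. J.* 42 (1975).
10. P. P. Petrushev, Approximation by ridge functions and neural networks, *SIAM J. Math. Anal.* 30 (1998).
11. H. Volkmer, Generalized ellipsoidal and sphero-conal harmonics, *SIGMA* 2 (2006), 071; arXiv:math/0610718.
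12. *NIST Digital Library of Mathematical Functions*.
13. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., Academic Press, 2007.
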